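# The exact range of discrete Fenchel duality with separable convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murota and Tamura proved a Fenchel min-max formula, with integer primal and dual solutions, for an integer-valued integrally convex function and an integer-valued separable convex function. We determine all functions that satisfy this formula with every separable convex partner. They are the functions whose local extension by affine minorants *with integer slopes* is convex. This class has a local characterization and is closed under conjugation. It is strictly larger than the union of the previously known classes exactly when the dimension is at least four. We give sharp bounds on how far its members can be from integrally convex, and we show that the class of separable partners cannot be enlarged. Finally, we extend the formula to any number of functions coupled by an integer matrix, and we classify the couplings for which it always holds.

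## 1. Introduction

### 1.1 Notation

Unless stated otherwise, a *function* is a map $f:\mathbb Z^n\to\mathbb Z\cup\{+\infty\}$ whose domain $\operatorname{dom}f=\{x:f(x)<+\infty\}$ is nonempty. The indicator $\delta_S$ is $0$ on $S$ and $+\infty$ elsewhere. For $p\in\mathbb Z^n$ put
$$f_p(x)=f(x)-\langle p,x\rangle,\qquad f^\bullet(p)=-\inf_{x\in\mathbb Z^n}f_p(x).$$
For two functions $f,h$ put
$$P(f,h)=\inf_{x\in\mathbb Z^n}\{f(x)+h(x)\},\qquad D(f,h)=\sup_{p\in\mathbb Z^n}\{-f^\bullet(p)-h^\bullet(-p)\}.$$
Always $P\ge D$, and finite values are attained because they are extrema of sets of integers.

For any primal and dual values $P\ge D$, we say that *duality holds* if $P=D$ whenever one of them is finite. Equivalently, $P=D$ unless $P=+\infty$ and $D=-\infty$. For the pair $(f,h)$, this is the Fenchel min-max formula of [12] for $f$ and the concave function $-h$.

A univariate function $\varphi$ is *convex* if its domain is an interval of integers and $\varphi(t-1)+\varphi(t+1)\ge2\varphi(t)$ for all $t$. Let $\mathcal S$ be the class of *separable convex* functions $\sum_i\varphi_i(x_i)$ with each $\varphi_i$ convex.

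For $u\in\mathbb R^n$ let $N(u)=\{z\in\mathbb Z^n:\lfloor u\rfloor\le z\le\lceil u\rceil\}$. The *local convex extension* $\tilde f(u)$ is the value at $u$ of the convex envelope of $f|_{N(u)}$. By linear programming duality,
$$\tilde f(u)=\sup_{p\in\mathbb R^n}\ \min_{z\in N(u)}\{f(z)+\langle p,u-z\rangle\}.\tag{1}$$
The function $f$ is *integrally convex* if $\tilde f$ is convex (Favati and Tardella [1]). Let $\mathcal F$ be the class of integrally convex functions, and let $\mathcal G=\{f^\bullet:f\in\mathcal F\}$.

### 1.2 Previous results

Murota [8, Theorem 8.21] proved Fenchel duality for two M$^\natural$-convex functions and for two L$^\natural$-convex functions. Frank and Murota [2] proved it for a separable convex function and the set of integer points of an integral box-TDI polyhedron. To our knowledge, the strongest result for a separable partner is the following.

> **Theorem (Murota and Tamura [12]).** Duality holds for $(f,\Phi)$ whenever $f\in\mathcal F\cup\mathcal G$ and $\Phi\in\mathcal S$.

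The case $f\in\mathcal F$ is the main theorem of [12]; see also the survey [13] and the application in [14]. The case $f\in\mathcal G$ follows from it by the biconjugacy theorem of [11]. The class $\mathcal F$ is not closed under conjugation [10], and duality can fail for two members of $\mathcal F$ [9]. In a different direction, Iwamasa [3] has extended the conjugacy between L-convex and M-convex functions to the classical root systems.

### 1.3 New results

Restrict the slopes in (1) to be integral:
$$\check f(u)=\sup_{p\in\mathbb Z^n}\ \min_{z\in N(u)}\{f(z)+\langle p,u-z\rangle\}.\tag{2}$$
Thus $\check f(u)$ is the supremum of $\ell(u)$ over affine functions $\ell$ with integer slope such that $\ell\le f$ on $N(u)$. Clearly $\check f\le\tilde f$, and both agree with $f$ on $\mathbb Z^n$.

Let $\mathcal W$ be the class of functions satisfying
$$2\check f\Big(\frac{x+y}2\Big)\le f(x)+f(y)\tag{3}$$
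for all $x,y\in\operatorname{dom}f$. Then $\mathcal F\subseteq\mathcal W$. Call a subset of $\mathbb Z^n$ *connected* if it is connected in the graph that joins points at $\ell_\infty$-distance $1$.

**Theorem A (characterization).** *For a function $f$, the following are equivalent.*

* (a) *Duality holds for $(f,\Phi)$ for every $\Phi\in\mathcal S$.*
* (b) *$\check f$ is convex on $\mathbb R^n$.*
* (c) *$f\in\mathcal W$.*
* (d) *$\operatorname{dom}f$ is connected, and (3) holds for all $x,y\in\operatorname{dom}f$ with $\|x-y\|_\infty=2$.*

*If these conditions hold, then $f^\bullet\in\mathcal W$ and $f^{\bullet\bullet}=f$.*

To compare $\mathcal W$ with $\mathcal F$, define the *defect* $\Delta(f)$ as the least $\varepsilon\in[0,+\infty]$ such that
$$\tilde f\Big(\frac{x+y}2\Big)\le\frac{f(x)+f(y)}2+\varepsilon\qquad(x,y\in\operatorname{dom}f,\ \|x-y\|_\infty=2).$$
Integrally convex functions have defect $0$.

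**Theorem B (size of the class).**

1. *If $\operatorname{dom}f$ is connected and $\Delta(f)<\frac12$, then $f\in\mathcal W$. This can fail when $\Delta(f)=\frac12$.*
2. *If $f\in\mathcal W$, then $\operatorname{dom}f$ is an integrally convex set and $\Delta(f)\le\max\{0,n-3\}/4$. This bound is attained for every $n$.*
3. *For $n\le3$ we have $\mathcal W=\mathcal F=\mathcal G$. For every $n\ge4$ we have $\mathcal W\supsetneq\mathcal F\cup\mathcal G$.*
4. *$f\in\mathcal F$ if and only if $kf\in\mathcal W$ for every positive integer $k$.*

The hypothesis on the second function cannot be weakened, even if the first function ranges only over $\mathcal F$.

**Theorem C (separability is necessary).** *If duality holds for $(f,h)$ for every $f\in\mathcal F$, then $h\in\mathcal S$.*

Several nonseparable functions can nevertheless be combined when their interaction is restricted. Let $A$ be an integer matrix with column set $C$ and row set $R$. Partition $E=C\sqcup R$ into *blocks* $E_1,\dots,E_m$. For $x\in\mathbb R^C$ and $q\in\mathbb Z^R$, define the mutually orthogonal vectors
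$$\hat x=(x,Ax),\qquad \hat q=(A^{\top}q,-q)$$
in $\mathbb R^E$. Given functions $f_j$ on $\mathbb Z^{E_j}$, consider
$$P=\inf_{x\in\mathbb Z^C}\sum_{j=1}^m f_j(\hat x_{E_j}),\qquad D=\sup_{q\in\mathbb Z^R}\Big\{-\sum_{j=1}^m f_j^\bullet(\hat q_{E_j})\Big\}.\tag{4}$$

The *support graph* of $A$ has vertex set $E$, and joins row $r$ to column $c$ when $A_{rc}\ne0$. Let $\Gamma$ be the bipartite multigraph whose nodes are the blocks and the connected components of the support graph. Each $e\in E$ gives one edge of $\Gamma$, joining the block of $e$ to the component of $e$. Two parallel edges count as a cycle.

**Theorem D (linear couplings).** *For a given matrix and partition, the following are equivalent.*

* (i) *Duality holds in (4) for all $f_1,\dots,f_m\in\mathcal W$.*
* (ii) *Duality holds in (4) for all $f_1,\dots,f_m\in\mathcal F$.*
* (iii) *$A$ is totally unimodular and $\Gamma$ is a forest.*

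The setting of [12] is $A=I$, with one block $C$ and all rows as singleton blocks. If all blocks are singletons, one gets the classical duality for separable convex minimization under a totally unimodular matrix (see [2]). Other choices with $A=I$ give duality for two nonseparable functions, such as $\sum_{i\text{ odd}}g_i(x_i,x_{i+1})$ and $\sum_{i\text{ even}}g_i(x_i,x_{i+1})$ with $g_i\in\mathcal W$.

**Method and credit.** We use neither the Murota–Tamura theorem nor Fourier–Motzkin elimination. The multipliers are found one at a time from univariate marginals. Marginals of discrete convex functions were studied in [4, 6]. Condition (3), in the form (5) below, is the midpoint case of Miller's discrete convexity [5], imposed on all integer linear perturbations. Eliminating the leaves of a tree is a standard device; it is used to construct prices in [18]. The cycle obstruction in Theorem D extends the example $x_1=x_2$, $x_1+x_2=1$ from [9]. The examples in Theorem B build on a parity configuration like the one in [10, Example 4.15].

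## 2. Preliminaries

A nonempty set $S\subseteq\mathbb Z^n$ is *integrally convex* if $\bigcup_{u}\operatorname{conv}(S\cap N(u))$ is convex; equivalently, $\delta_S\in\mathcal F$. We use four published facts.

* **(K1)** $f\in\mathcal F$ if and only if $\operatorname{dom}f$ is integrally convex and $\Delta(f)=0$ [1, 7]. Every function whose domain lies in a unit cube is in $\mathcal F$. So is every function that is a sum of univariate convex functions of expressions $x_i$, $x_i-x_j$ and $x_i+x_j$ [16]. These facts are collected in [12, §§2–3].
* **(K2)** If $h(\lceil\frac{x+y}2\rceil)+h(\lfloor\frac{x+y}2\rfloor)\le h(x)+h(y)$ for all $x,y$, then $h$ is L$^\natural$-convex. In particular, $h(x\vee y)+h(x\wedge y)\le h(x)+h(y)$ for all $x,y$ [8, Theorem 7.7].
* **(K3)** A closed connected set $\Omega\subseteq\mathbb R^n$ is convex if each of its points has a neighbourhood meeting $\Omega$ in a convex set (the Tietze–Nakajima theorem [17]).
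* **(K4)** A polytope defined by a totally unimodular matrix and an integer right-hand side has integer vertices (Hoffman and Kruskal; see [15, Chapter 19]).

Unwinding (2) shows that (3) is equivalent to
$$\forall p\in\mathbb Z^n\quad\exists z\in N\Big(\frac{x+y}2\Big):\qquad 2f_p(z)\le f_p(x)+f_p(y).\tag{5}$$
This is automatic when $\|x-y\|_\infty\le1$, because then $x$ and $y$ both belong to $N(\frac{x+y}2)$. If $\|x-y\|_\infty=k\ge2$, then every $z\in N(\frac{x+y}2)$ satisfies
$$\|z-x\|_\infty,\ \|z-y\|_\infty\le\lceil k/2\rceil<k.\tag{6}$$

For a convex univariate $\varphi$ and $t\in\operatorname{dom}\varphi$, put
$$\partial\varphi(t)=[\varphi(t)-\varphi(t-1),\ \varphi(t+1)-\varphi(t)].$$
This is a nonempty real interval with integer or infinite endpoints. It consists of the $r$ for which $t$ minimizes $\varphi(s)-rs$.

**Lemma 1.** *If $f\in\mathcal W$ and $\Phi\in\mathcal S$ have intersecting domains, then $f+\Phi\in\mathcal W$.*

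*Proof.* Let $\Phi=\sum_i\varphi_i(x_i)$, let $x,y\in\operatorname{dom}(f+\Phi)$, and put $u=(x+y)/2$. Both $\lfloor u_i\rfloor$ and $\lceil u_i\rceil$ lie in $\operatorname{dom}\varphi_i$. By convexity, $\varphi_i$ has an affine minorant with integer slope that agrees with it at these one or two points. Summing gives an affine $\ell\le\Phi$ with integer slope such that $\ell=\Phi$ on $N(u)$.

Given $p\in\mathbb Z^n$, apply (5) to $f$ with the slope $p-\nabla\ell$. This yields $z\in N(u)$ with
$$2(f+\Phi)_p(z)=2(f+\ell)_p(z)\le(f+\ell)_p(x)+(f+\ell)_p(y)\le(f+\Phi)_p(x)+(f+\Phi)_p(y).\qquad\square$$

**Lemma 2.** *If $f\in\mathcal W$ and $x\in\operatorname{dom}f$ minimizes $f$ on $x+\{-1,0,1\}^n$, then $x$ minimizes $f$.*

*Proof.* Otherwise choose $y$ with $f(y)<f(x)$ and $\|y-x\|_\infty$ as small as possible. This distance is at least $2$. By (5) with $p=0$ and by (6), there is a point $z$ strictly closer to $x$ with $f(z)<f(x)$. This is a contradiction. $\square$

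**Lemma 3.** *If $f\in\mathcal W$ has finite domain, then each marginal $\mu(t)=\min\{f(x):x_i=t\}$ is convex.*

*Proof.* Let $s,t\in\operatorname{dom}\mu$ with $t-s\ge2$, and choose $x,y$ attaining $\mu(s),\mu(t)$. By (5) with $p=0$, there is $z$ with $s<z_i<t$ and
$$2\mu(z_i)\le2f(z)\le\mu(s)+\mu(t).$$
Hence $\operatorname{dom}\mu$ has no gaps. The case $t=s+2$ is the convexity inequality. $\square$

**Lemma 4.** *Let $\mu,\nu$ be convex univariate functions, and let $t\in\operatorname{dom}\mu\cap\operatorname{dom}\nu$ minimize $\mu+\nu$. Then for some $r\in\mathbb Z$, the point $t$ minimizes both $\mu(s)-rs$ and $\nu(s)+rs$.*

*Proof.* Comparing $t$ with $t-1$ and $t+1$ gives
$$\mu(t)-\mu(t-1)\le\nu(t-1)-\nu(t),\qquad \nu(t)-\nu(t+1)\le\mu(t+1)-\mu(t).$$
So the intervals $\partial\mu(t)$ and $-\partial\nu(t)$ intersect. Their intersection has integer or infinite endpoints, and therefore contains an integer $r$. $\square$

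## 3. Duality for acyclic sums

Let $S_1,\dots,S_m$ be nonempty subsets of a finite set $V$. Their *incidence graph* is the bipartite graph joining the index $j$ to each element of $S_j$. When vectors in the lattices $\mathbb Z^{S_j}$ are added, they are extended by zeros to $V$.

**Proposition 5.** *Suppose that the incidence graph is a forest and that $f_j\in\mathcal W$ is a function on $\mathbb Z^{S_j}$ for each $j$. Then duality holds for*
$$P=\inf_{x\in\mathbb Z^V}\sum_jf_j(x_{S_j}),\qquad D=\sup\Big\{-\sum_jf_j^\bullet(p^j):\ p^j\in\mathbb Z^{S_j},\ \sum_jp^j=0\Big\}.$$

*Proof.* The inequality $P\ge D$ is immediate. Suppose first that $P$ is finite, and let $x^*$ be any minimizer. A *certificate* for $x^*$ is a family $p^j\in\mathbb Z^{S_j}$ with sum zero such that $x^*_{S_j}$ minimizes $(f_j)_{p^j}$ for every $j$. A certificate has dual value $P$, so it suffices to find one.

*Step 1: $P$ is finite and all domains are finite.* We use induction on $m$. For $m=1$, take $p^1=0$.

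Let $m\ge2$. Root a component of the forest at an index, and choose an index in that component farthest from the root. Its set meets the union of the other sets in at most one element. Renumber so that this set is $S_m$. If $S_m$ is disjoint from the other sets, take $p^m=0$ and apply induction to the rest.

Otherwise let $i$ be the shared element, and choose $k<m$ with $i\in S_k$. Let $\nu$ be the marginal of $f_m$ on coordinate $i$. It is convex by Lemma 3. The other variables of $f_m$ occur in no other term. Hence
$$f_m(x^*_{S_m})=\nu(x_i^*),$$
and $x^*$ minimizes $\sum_{j<m}f_j(x_{S_j})+\nu(x_i)$.

By Lemma 1, $f_k+\nu(x_i)\in\mathcal W$. Apply induction to the first $m-1$ functions, with $f_k$ replaced by $f_k+\nu(x_i)$, to obtain a certificate $p^1,\dots,p^{m-1}$.

Let $\mu$ be the marginal of $(f_k)_{p^k}$ on coordinate $i$. It is convex by Lemmas 1 and 3. Since $x^*_{S_k}$ minimizes $(f_k)_{p^k}+\nu(x_i)$, the point $x_i^*$ minimizes $\mu+\nu$, and
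$$(f_k)_{p^k}(x^*_{S_k})=\mu(x_i^*).$$
Take $r$ from Lemma 4, and let $e_i$ be the $i$th unit vector. Then $x^*_{S_k}$ minimizes $(f_k)_{p^k+re_i}$, and $x^*_{S_m}$ minimizes $(f_m)_{-re_i}$. Replacing $p^k$ by $p^k+re_i$ and setting $p^m=-re_i$ gives a certificate.

*Step 2: $P$ is finite and the domains are arbitrary.* Restrict each $f_j$ to the box $x^*_{S_j}+\{-1,0,1\}^{S_j}$. The restrictions lie in $\mathcal W$ by Lemma 1, so Step 1 gives a certificate for them. By Lemma 2 applied to $(f_j)_{p^j}$, it is also a certificate for the original functions.

*Step 3: $P$ is infinite.* If $P=-\infty$, then $D=-\infty$. It remains to show that $P=+\infty$ and $D>-\infty$ imply $D=+\infty$.

Choose a dual feasible family $(p_0^j)$ of finite value. Replacing each $f_j$ by $(f_j)_{p_0^j}+f_j^\bullet(p_0^j)$ shifts $P$ and $D$ by the same constant. So we may assume that $f_j\ge0$ for all $j$.

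For a positive integer $M$, introduce new variables $y^j\in\mathbb Z^{S_j}$ and put
$$P_M=\inf_{x,\,y^1,\dots,y^m}\Big\{\sum_jf_j(y^j)+\sum_j\sum_{i\in S_j}M|y_i^j-x_i|\Big\}.$$
Since $P=+\infty$, we have $M\le P_M<+\infty$. The incidence graph of the new problem is a subdivision of the original forest, and $M|s-t|$ belongs to $\mathcal F$ by (K1). So Step 2 gives a dual solution of value $P_M$.

The conjugate of $M|s-t|$ is finite only at pairs of the form $(-r,r)$, and it is zero wherever it is finite. Let $p^j$ be the multiplier of $f_j$. The zero-sum condition at $y_i^j$ forces the multiplier of $M|y_i^j-x_i|$ to be $(-p_i^j,p_i^j)$. The zero-sum conditions at the variables $x_i$ then give $\sum_jp^j=0$. Therefore
$$D\ge-\sum_jf_j^\bullet(p^j)=P_M\ge M.$$
Since $M$ is arbitrary, $D=+\infty$. $\square$

## 4. Proof of Theorem A

**(c) implies (a).** Apply Proposition 5 to $f$ on $\{1,\dots,n\}$ and to the summands $\varphi_i$ of $\Phi$ on the singletons $\{i\}$. The incidence graph is a tree, and $\Phi^\bullet(-p)=\sum_i\varphi_i^\bullet(-p_i)$.

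**(a) implies (b).** We prove that
$$\check f(u)=\sup_{q\in\mathbb Z^n}\{\langle q,u\rangle-f^\bullet(q)\}\qquad(u\in\mathbb R^n).\tag{7}$$
The inequality $\ge$ follows from (2), since $\min_{N(u)}f_q\ge-f^\bullet(q)$.

For the reverse inequality, first apply (a) with $\Phi=\delta_{\{x\}}$ for some $x\in\operatorname{dom}f$. This shows that $f^\bullet$ is finite somewhere. Now fix $u\in\mathbb R^n$ and $p\in\mathbb Z^n$, and let $\Phi=\delta_{N(u)}-\langle p,\cdot\rangle\in\mathcal S$. Its conjugate is finite everywhere, so $D(f,\Phi)>-\infty$. Hence (a) gives
$$\min_{N(u)}f_p=\sup_{q\in\mathbb Z^n}\Big\{-f^\bullet(q)+\min_{z\in N(u)}\langle q-p,z\rangle\Big\}\le\sup_{q\in\mathbb Z^n}\{-f^\bullet(q)+\langle q-p,u\rangle\},$$
where the inequality uses $u\in\operatorname{conv}N(u)$. Add $\langle p,u\rangle$ and take the supremum over $p$ to obtain (7).

By (7), $\check f$ is convex. At integer points, (7) says that $f=f^{\bullet\bullet}$.

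**(b) implies (c).** This holds because $\check f=f$ on $\mathbb Z^n$. Thus (a), (b) and (c) are equivalent.

**(c) implies (d).** By (5), (6) and induction on $\|x-y\|_\infty$, any two points $x,y\in\operatorname{dom}f$ are joined by a path in $\operatorname{dom}f$.

**(d) implies (b).** Put
$$\Omega=\bigcup_{w\in\mathbb R^n}\operatorname{conv}(\operatorname{dom}f\cap N(w)).$$
If $u\in\operatorname{conv}N(w)$, then $\operatorname{conv}N(u)$ is the smallest face of that cube containing $u$. Hence $u\in\Omega$ if and only if $u\in\operatorname{conv}(\operatorname{dom}f\cap N(u))$.

For $u\in\Omega$ we have $\check f(u)\le\tilde f(u)<+\infty$. For $u\notin\Omega$, strict separation gives a rational vector $p$, and hence an integer one, with $\langle p,u-z\rangle>0$ for all $z\in\operatorname{dom}f\cap N(u)$. Its positive multiples show that $\check f(u)=+\infty$. So for every function $f$,
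$$\{u:\check f(u)<+\infty\}=\Omega.\tag{8}$$

For $a\in\mathbb Z^n$, let $g$ be the restriction of $f$ to $a+\{-1,0,1\}^n$. Then $\check g=\check f$ on the cube $Q_a=a+[-1,1]^n$. If $g$ has nonempty domain, then $g\in\mathcal W$ by (d), since its points are at distance at most $2$ from each other. In that case $\check g$ is convex, by the equivalence already proved. Otherwise $\check f=+\infty$ on $Q_a$. So $\check f$ is convex on each $Q_a$, and the interiors of these cubes cover $\mathbb R^n$.

In particular, each $\Omega\cap Q_a$ is convex. The set $\Omega$ is closed, because it is a locally finite union of polytopes. It is also connected: each nonempty polytope in the union meets $\operatorname{dom}f$, and the segment between adjacent points of $\operatorname{dom}f$ lies in $\Omega$. By (K3), $\Omega$ is convex. On every segment in $\Omega$, the function $\check f$ is finite and locally convex, hence convex. This proves (b).

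**Conjugation.** Let $f\in\mathcal W$. We have shown that $f^\bullet$ has nonempty domain and that $f^{\bullet\bullet}=f$. Given $\Phi\in\mathcal S$, put $\Phi'(x)=\Phi^\bullet(-x)$, which also belongs to $\mathcal S$. Since $\mathcal S\subseteq\mathcal W$, we have $\Phi^{\bullet\bullet}=\Phi$, and so $(\Phi')^\bullet(-p)=\Phi(p)$. Consequently
$$P(f^\bullet,\Phi)=-D(f,\Phi'),\qquad D(f^\bullet,\Phi)=-P(f,\Phi').$$
Thus (a) for $f$ implies (a) for $f^\bullet$. $\square$

The box integrality of subgradients proved in [12] also extends to $\mathcal W$. Let $\partial f(x)$ be the set of $p\in\mathbb R^n$ for which $x$ minimizes $f-\langle p,\cdot\rangle$.

**Corollary 6.** *Let $f\in\mathcal W$ and $x\in\operatorname{dom}f$, and let $B$ be a box with integer or infinite bounds. If $\partial f(x)\cap B$ is nonempty, then it contains an integer vector.*

*Proof.* Put $\Phi(y)=\sup_{p\in B}\langle p,x-y\rangle$, so that $\Phi\in\mathcal S$. Any point of $\partial f(x)\cap B$ shows that $P(f,\Phi)=f(x)$. Moreover, $-\Phi^\bullet(-p)$ equals $\langle p,x\rangle$ for $p\in B$ and equals $-\infty$ otherwise. By Theorem A, some integer $p\in B$ satisfies $f(x)=\langle p,x\rangle-f^\bullet(p)$. This means that $p\in\partial f(x)$. $\square$

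## 5. Proof of Theorem B

The upper bound on the defect comes from a rounding lemma.

**Lemma 7.** *Let $f$ be any function, and let $u\in(\frac12\mathbb Z)^n$ have exactly $d$ noninteger coordinates. Then*
$$\tilde f(u)\le\check f(u)+\frac{\max\{0,d-2\}}4.$$

*Proof.* The case $d=0$ is trivial. Otherwise identify $N(u)$ with $\{0,1\}^d$, so that $u$ is the centre of the cube. Let $\ell\le f$ on this cube be an affine function with real coefficients. By (1), it suffices to bound $\ell(u)$.

The claim is unaffected by subtracting an affine function with integer coefficients from both $f$ and $\ell$. It is also unaffected by reflections $z_i\mapsto1-z_i$ and by permutations of the coordinates. So we may assume that
$$\ell(z)=c+\sum_{i=1}^d\theta_iz_i,\qquad-1<c\le0,\qquad0\le\theta_i\le\theta_1\le\tfrac12.$$
Since $f$ is integer-valued and $f\ge\ell>-1$, we have $f\ge0$ on the cube.

If $c+\theta_1>0$, then $f(z)\ge1$ whenever $z_1=1$. Hence $f(z)\ge z_1$ on the cube, and $\check f(u)\ge\frac12$. Since $\ell(u)\le d/4$, the claim follows.

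If $c+\theta_1\le0$, then
$$\ell(u)\le\frac{(d-2)\theta_1}2\le\frac{\max\{0,d-2\}}4,$$
while $\check f(u)\ge0$. $\square$

**Part 1.** Let $x,y\in\operatorname{dom}f$ be at distance $2$, with midpoint $u$. Then
$$2\check f(u)\le2\tilde f(u)<f(x)+f(y)+1.$$
Since $2u$ is integral, (2) shows that $2\check f(u)$ is an integer. Hence (3) holds, and $f\in\mathcal W$ by Theorem A(d).

For sharpness, take $f(t)=\lceil t/2\rceil$ on $\mathbb Z$. It has defect $\frac12$, but $f^\bullet\equiv+\infty$, so $f\notin\mathcal W$.

**Part 2.** Let $f\in\mathcal W$. By Theorem A(b) and (8), the set $\Omega$ is convex, so $\operatorname{dom}f$ is integrally convex. The midpoint of two points at distance $2$ has at most $n-1$ noninteger coordinates. Lemma 7 and (3) therefore give the bound on $\Delta(f)$.

For sharpness we may assume $n\ge4$. Put $d=n-1$ and write $|z|=\sum_iz_i$. Define $w_n$ on $\mathbb Z^d\times\mathbb Z$ by
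$$w_n(z,0)=\frac{|z|}2\quad(z\in\{0,1\}^d,\ |z|\text{ even}),\qquad w_n(\mathbf0,1)=0,\qquad w_n(\mathbf1,-1)=1,$$
and $w_n=+\infty$ elsewhere.

The only pair in the domain at distance greater than $1$ is $(\mathbf0,1),(\mathbf1,-1)$. The average of its values is $\frac12$, and its midpoint is $u=(\frac12\mathbf1,0)$. The point $\frac12\mathbf1$ is the barycentre of the even vectors, and $w_n$ is linear on them. Hence $\tilde w_n(u)=d/4$, and
$$\Delta(w_n)=\frac d4-\frac12=\frac{n-3}4.$$

To see that $w_n\in\mathcal W$, we show that $\check w_n(u)\le\frac12$. Given $p\in\mathbb Z^d$, put $r_i=\frac12-p_i$, so that $|r_i|\ge\frac12$. For even $z$,
$$w_n(z,0)+\langle p,\tfrac12\mathbf1-z\rangle=\frac d4+\sum_ir_i\big(z_i-\tfrac12\big).$$
By symmetry assume that $|r_1|\le|r_2|$. For each $i\ge2$, choose $z_i$ so that the $i$th summand equals $-|r_i|/2$. Then choose $z_1$ to make $|z|$ even. The first two summands total at most $0$, and each of the others is at most $-\frac14$. So the expression is at most $\frac d4-\frac{d-2}4=\frac12$, as required.

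**Part 3.** For $n\le3$, Part 2 and (K1) give $\mathcal W=\mathcal F$. Conjugation is an involution of $\mathcal W$, so also $\mathcal G=\mathcal W$.

For every $n$, Theorem A gives $\mathcal F\cup\mathcal G\subseteq\mathcal W$. The function $w_4$, whose domain has six points, lies in $\mathcal W\setminus\mathcal F$. Its conjugate is
$$g(p)=\max\{0,\ p_1+p_2-1,\ p_1+p_3-1,\ p_2+p_3-1,\ p_4,\ p_1+p_2+p_3-p_4-1\}.$$
We have $g(1,1,1,1)=1$ and $g(2,2,2,3)=3$. The midpoint of these two points is $v=(\frac32,\frac32,\frac32,2)$, and
$$N(v)=\{(\mathbf1+s,2):s\in\{0,1\}^3\}.$$
At these points, $g$ equals $2$ if $|s|\le1$ and equals $3$ if $|s|\ge2$. Thus $g(\mathbf1+s,2)\ge(3+|s|)/2$, which gives
$$\tilde g(v)\ge\frac94>\frac{1+3}2.$$
So $g\notin\mathcal F$. By biconjugacy, the conjugate of every member of $\mathcal G$ lies in $\mathcal F$. Hence $w_4\notin\mathcal G$.

For $n>4$, extend $w_4$ by requiring the additional coordinates to be zero. The conjugate does not depend on those coordinates, and the same calculations apply.

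**Part 4.** The class $\mathcal F$ is closed under multiplication by positive integers. Conversely, suppose that $kf\in\mathcal W$ for all $k$. By Part 2, $\operatorname{dom}f$ is integrally convex and $k\Delta(f)=\Delta(kf)$ is bounded in $k$. Hence $\Delta(f)=0$, and $f\in\mathcal F$ by (K1). $\square$

## 6. Proof of Theorem C

Taking $f=\delta_{\{x\}}$ with $x\in\operatorname{dom}h$ shows that $h^\bullet$ is finite somewhere. We first prove that
$$h(z)+h(w)\le h(x)+h(y)\qquad\text{whenever } z+w=x+y\text{ and }\|z-w\|_\infty\le1.\tag{9}$$
We may assume that $x,y\in\operatorname{dom}h$. Choose any integers $\alpha\le h(z)$ and $\beta\le h(w)$, with $\alpha=\beta$ if $z=w$. Define $f(z)=-\alpha$, $f(w)=-\beta$, and $f=+\infty$ elsewhere. Then $f\in\mathcal F$ by (K1), and $P(f,h)\ge0$. Since $f^\bullet$ is finite everywhere, $D(f,h)>-\infty$. The hypothesis therefore gives $D(f,h)\ge0$.

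On the other hand, for every $p$,
$$-f^\bullet(p)-h^\bullet(-p)\le\frac{f_p(z)+f_p(w)}2+\frac{h_{-p}(x)+h_{-p}(y)}2=\frac{h(x)+h(y)-\alpha-\beta}2.$$
So $\alpha+\beta\le h(x)+h(y)$ for all admissible $\alpha,\beta$. This proves (9).

Condition (9) is invariant under changing the signs of coordinates. By (K2), $h$ is therefore submodular after every such change.

Let $x',y'$ arise from $x,y$ by exchanging their entries in some set of coordinates. After a suitable change of signs, $x'$ and $y'$ are the join and the meet of $x$ and $y$. Hence $h(x')+h(y')\le h(x)+h(y)$. The exchange is reversible, so
$$h(x')+h(y')=h(x)+h(y)\qquad\text{in }\mathbb Z\cup\{+\infty\}.$$

Fix $a\in\operatorname{dom}h$ and put $\varphi_i(t)=h(a+(t-a_i)e_i)$. Exchanging the coordinates of $x$ with those of $a$, one at a time, gives
$$h(x)=\sum_{i=1}^n\varphi_i(x_i)-(n-1)h(a).$$
Finally, (9) applied along coordinate lines shows that each $\varphi_i$ has an interval as its domain and is convex. Thus $h\in\mathcal S$. $\square$

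## 7. Proof of Theorem D

Since $\mathcal F\subseteq\mathcal W$, (i) implies (ii).

**(iii) implies (i).** The lattice $L=\{\hat x:x\in\mathbb Z^C\}$ is the direct sum of lattices $L_K\subseteq\mathbb Z^K$, one for each component $K$ of the support graph. Here $L_K=\{(x,A_Kx):x\text{ integral}\}$, where $A_K$ is the submatrix belonging to $K$. An isolated column gives $L_K=\mathbb Z$, and an isolated row gives $L_K=\{0\}$.

Let $u$ lie in the real span of $L_K$. By (K4), the polytope
$$\{x:\lfloor u\rfloor\le(x,A_Kx)\le\lceil u\rceil\}$$
has integer vertices. Hence $u\in\operatorname{conv}(L_K\cap N(u))$, and so $\delta_{L_K}\in\mathcal F$.

Apply Proposition 5 on $V=E$, with the functions $f_j$ on the blocks and $\delta_{L_K}$ on the components. The incidence graph is a subdivision of $\Gamma$, so it is a forest. The primal value is the value $P$ in (4).

The conjugate of $\delta_{L_K}$ is the indicator of the set of integer vectors orthogonal to $L_K$. The integer vectors orthogonal to $L$ are exactly the vectors $\hat q$ with $q\in\mathbb Z^R$. So the dual value is the value $D$ in (4). This proves (i).

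**(ii) implies (iii).** We use the following obstruction twice. Suppose that $f_j\in\mathcal F$ are finite-valued and nonnegative, and put $H(y)=\sum_jf_j(y_{E_j})$. Suppose also that:

* $H(\hat x)>0$ for every $x\in\mathbb Z^C$;
* for some $\xi\in\mathbb R^C$, each $\hat\xi_{E_j}$ lies in the convex hull of the integer zeros of $f_j$.

The first condition gives $1\le P<+\infty$. The second gives $f_j^\bullet(p)\ge\langle p,\hat\xi_{E_j}\rangle$ for every $p$. Since $\langle\hat q,\hat\xi\rangle=0$, it follows that $D\le0$. Thus (ii) fails.

*Suppose that $A$ is not totally unimodular.* Choose a square submatrix $A'$, with rows $R'$ and columns $C'$, such that $|\det A'|\ge2$. Its inverse is not an integer matrix, so $(A')^{-1}b$ is nonintegral for some integer vector $b$. Take
$$H(y)=\sum_{c\in C\setminus C'}|y_c|+\sum_{r\in R'}|y_r-b_r|.$$
This splits into separable convex functions on the blocks. Let $\xi$ equal $(A')^{-1}b$ on $C'$ and zero elsewhere. Both conditions of the obstruction hold.

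*Suppose that $A$ is totally unimodular but $\Gamma$ contains a cycle.* Then, for some $k\ge1$, there are distinct components $K_1,\dots,K_k$, distinct blocks $B_1,\dots,B_k$, and $2k$ distinct elements $a_t,b_t\in E$ such that
$$a_t,b_t\in K_t,\qquad b_t,a_{t+1}\in B_t\qquad(1\le t\le k,\ a_{k+1}=a_1).$$
Let $\Pi_t$ be a shortest path from $a_t$ to $b_t$ in the support graph. Let $Z\subseteq E$ consist of the columns that lie on none of these paths, together with the rows that are interior vertices of these paths. No $a_t$ or $b_t$ belongs to $Z$.

Consider the real vectors $y=\hat x$ with $y_Z=0$. The paths are induced and lie in different components. So a row on $\Pi_t$ has entries $\pm1$ in the columns adjacent to it on $\Pi_t$, and has zero entries in all other columns outside $Z$. Each interior row therefore forces its two neighbouring columns to agree up to a fixed sign. Each row that is an end of a path equals its neighbouring column up to a fixed sign.

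It follows that these vectors $y$ are freely parametrized by $y_{a_1},\dots,y_{a_k}$, and that $y_{b_t}=\varepsilon_ty_{a_t}$ for fixed signs $\varepsilon_t$. Define
$$H(y)=\sum_{e\in Z}|y_e|+\sum_{t=1}^{k-1}|\varepsilon_ty_{b_t}-y_{a_{t+1}}|+|\varepsilon_ky_{b_k}+y_{a_1}-1|.$$
Each term involves only one block. So $H$ splits into functions $f_j$ on the blocks, and these lie in $\mathcal F$ by (K1).

For real $y=\hat x$, the equation $H(y)=0$ is equivalent to
$$y_Z=0,\qquad y_{a_1}=\dots=y_{a_k}=\tfrac12.$$
It therefore has a real solution $x=\xi$ and no integer solution.

The real zero set of the formula defining each $f_j$ is obtained by setting some coordinates to zero and imposing at most one equation $\pm y_b\pm y_a=c$, with $c\in\{0,1\}$, on two other coordinates. Such an affine space is the convex hull of its integer points. Both conditions of the obstruction hold, so (ii) fails. $\square$
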